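\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definer}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\dotleq}{\mathrel{\dot{\leq}}}
\newcommand{\dotgeq}{\mathrel{\dot{\geq}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\dout}{d^{\mathrm{out}}}

\begin{document}

\title{A Short Proof of the DMT-Optimality of Han--Kobayashi Coding
in Fading Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-user single-antenna Rayleigh fading interference channel
with channel state information (CSI) at the receivers only. Ak\c{c}aba and
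B\"olcskei found that fixed-power-split Han--Kobayashi (HK) coding attains the
optimal diversity-multiplexing tradeoff (DMT) under strong and very strong
interference, and, for equal rates, under moderate interference. We give a short
self-contained proof. Achievability follows from a ratio of volumes and one
estimate for two exponential random variables. The converse applies Fano's
inequality at explicitly chosen fading levels. No coding theorem, capacity bound
for the interference channel, or optimization over fading states is needed. The
proof also shows that block length two suffices, and that optimality holds
whenever the multiplexing rates differ by at most $3\alpha-2$, where $\alpha$ is
the interference level.
\end{abstract}

\section{Introduction}
In the two-user interference channel (IC), each of two transmitters sends a
message to its own receiver and disturbs the other one. Han and Kobayashi
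\cite{HK} proposed splitting each message into a public and a private part.
Etkin \emph{et al.} \cite{ETW} showed that a split adapted to the channel gains
comes within one bit of capacity. For slow fading, Akuiyibo and L\'ev\^eque
\cite{AL} used this result to study the DMT \cite{ZT} of the IC. Their curve is
an outer bound when the transmitters have no CSI.

Ak\c{c}aba and B\"olcskei \cite{AB} treated the case without transmit CSI. Their
main result is that the fixed-power-split HK scheme, with joint decoding as a
special case, is DMT-optimal for $\alpha\ge1$ at all rates and for
$2/3\le\alpha<1$ at equal rates. They bound six error events one by one, import
the outage exponents from \cite{AL} and a capacity bound from \cite{ETW}, and
assume codes that meet certain design criteria. The closest other work, and the
simplest other proof known to us, is that of Raja and Viswanath \cite{RV}. They
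reduce the problem to a compound IC, apply coding theorems for unbounded block
length and the bounds of \cite{ETW}, and optimize over fading states and splits.
This yields the HK tradeoff at equal rates and the DMT of the one-sided IC.
Asymmetric networks are studied in \cite{WT}, and unequal diversity requirements
on the one-sided IC in \cite{NSNE}.

This paper contributes the following.
\begin{itemize}
\item A single argument covers all error events. It gives the HK and joint
decoding exponents of \cite{AB}, the sufficiency of their design criteria, and
the existence of codes of fixed length that attain these exponents.
\item The outer bound is proved directly, by naming one fading state for each
receiver. Choosing the two states separately is an idea from the converse in
\cite{RV}. We observe that one explicit choice suffices, so the compound channel
can be dispensed with.
\item The moderate, strong, and very strong regimes follow together from the
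condition $|r_1-r_2|\le3\alpha-2$. This includes unequal rates under moderate
interference, for which \cite{AB} has no optimality result.
\end{itemize}
Outside the optimality range, we prove that the exponents of \cite{AB} are
achievable and are exact outage exponents. We do not claim that they bound the
diversity of every code from above; Remark~\ref{rem:eq} shows that they do not.

\subsubsection*{Notation}
The signal-to-noise ratio is $\rho$. We write $f\dotleq g$ if
$f\le\rho^{\delta}g$ for every $\delta>0$ and all large $\rho$, and $f\doteq g$
if this holds in both directions. We set $x^+=\max\{x,0\}$,
$\phi(x)=\min\{x,1\}$, and $\rho^{-\infty}=0$. Throughout, $\{i,j\}=\{1,2\}$.

\subsubsection*{System model}
Transmitter $\mathcal T_i$ maps a uniformly distributed message, one of at least
$\rho^{Nr_i}$, to $\vx_i\in\mathbb C^N$ with $\|\vx_i\|^2\le N$. Receiver
$\mathcal R_i$ observes
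\begin{equation}
\vy_i=g_{ii}\vx_i+g_{ji}\vx_j+\vz_i,\qquad
g_{ii}=\sqrt{\rho}\,h_{ii},\quad g_{ji}=\sqrt{\rho^{\alpha}}\,h_{ji},
\end{equation}
where $\alpha\ge0$. The fading coefficients and the noise entries are i.i.d.\
$\mathcal{CN}(0,1)$, and the messages are independent of them and of each other.
The state $\vh_i=(h_{ii},h_{ji})$ is known to $\mathcal R_i$ but not to the
transmitters. The multiplexing rates satisfy $0\le r_i\le1$, and we exclude the
empty case by assuming $\sigma:=r_1+r_2>0$.

\subsubsection*{Performance metric}
Let $P(E_i)$ be the probability, averaged over the fading, that $\mathcal R_i$
gets its own message wrong, and let $P(E)=\max_iP(E_i)$. A sequence of schemes
achieves diversity $d$ if $P(E)\dotleq\rho^{-d}$. The optimal DMT is the
supremum of such $d$ over all schemes, whose block lengths may depend on $\rho$.

\section{Achievable DMT of Fixed-Power-Split Han--Kobayashi Schemes}
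Fix a rate split $r_i=s_i+t_i$ with $s_i,t_i\ge0$, and a power split
$p_i\in[0,1)$. Transmitter $\mathcal T_i$ sends $\vx_i=\vu_i+\vw_i$. The private
layer $\vu_i$ and the public layer $\vw_i$ come from codebooks of sizes
$\lceil\rho^{Ns_i}\rceil$ and $\lceil\rho^{Nt_i}\rceil$, contained in the balls
\begin{equation}\label{eq:balls}
\|\vu_i\|\le\sqrt{N\rho^{p_i-1}},\qquad
\|\vw_i\|\le\sqrt N\,\bigl(1-\sqrt{\rho^{p_i-1}}\bigr).
\end{equation}
\emph{Joint decoding} is the special case $s_i=0$, $p_i=-\infty$, $\vu_i=\mathbf 0$.

\begin{definer}
The \emph{image} of a triple $(\vu_i,\vw_i,\vw_j)$ at $\mathcal R_i$ is
$g_{ii}(\vu_i+\vw_i)+g_{ji}\vw_j$. The \emph{HK decoder} selects a triple whose
image is nearest to $\vy_i$.
\end{definer}

An error in $\vw_j$ alone is harmless. As in \cite{TVZ,AB}, we classify the
other errors by the layers whose messages are wrong:
\begin{center}
\begin{tabular}{c|l|c|c|c|l}
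type $l$ & wrong layers & $\tau_{il}$ & $a$ & $b$ & $\mD$\\ \hline
1 & $\vu_i$ & $s_i$ & $p_i$ & $-\infty$ & $[\Delta\vu_i]$\\
2 & $\vw_i$ & $t_i$ & $1$ & $-\infty$ & $[\Delta\vw_i]$\\
3 & $\vu_i,\vw_i$ & $r_i$ & $1$ & $-\infty$ & $[\Delta\vx_i]$\\
4 & $\vu_i,\vw_j$ & $s_i+t_j$ & $p_i$ & $\alpha$ & $[\Delta\vu_i\ \ \Delta\vw_j]$\\
5 & $\vw_i,\vw_j$ & $t_i+t_j$ & $1$ & $\alpha$ & $[\Delta\vw_i\ \ \Delta\vw_j]$\\
6 & $\vu_i,\vw_i,\vw_j$ & $r_i+t_j$ & $1$ & $\alpha$ & $[\Delta\vx_i\ \ \Delta\vw_j]$
\end{tabular}
\end{center}
Here $\tau_{il}$ is the total rate of the wrong layers, and $a$ and $b$ are
their power exponents on the direct and the cross link. The columns of $\mD$ are
codeword differences, with $\Delta\vu_i$ rescaled by $\sqrt{\rho^{1-p_i}}$. Let
$\lambda_{il}$ be the least eigenvalue of $\mD^H\mD$, minimized over all pairs
of triples that differ according to type $l$. Define
\begin{equation}\label{eq:F}
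F(\tau)=\begin{cases}
(a-\tau)^++(b-\tau)^+, & \text{if }\tau+\beta<b,\\
(a-\tau-\beta^+)^+, & \text{otherwise,}
\end{cases}
\end{equation}
and write $F_{il}$ for this function when $(a,b)$ is taken from row $l$ and
$\beta=\alpha+p_j-1$.

\begin{theorem}\label{thm:ach}
Let $l$ range over $1,\dots,6$, or over $\{2,5\}$ for joint decoding.
\begin{itemize}
\item[(a)] For every sufficiently large fixed $N$, and for every fixed $N\ge2$
if $p_1,p_2\le1-\alpha$, there are codes with
$P(E_i)\dotleq\rho^{-\min_lF_{il}(\tau_{il})}$ for $i=1,2$.
\item[(b)] All codes of fixed length with $\lambda_{il}\dotgeq\rho^{-\theta_{il}}$,
for some real numbers $\theta_{il}$, satisfy
$P(E_i)\dotleq\rho^{-\min_lF_{il}(\theta_{il})}$.
\end{itemize}
\end{theorem}

The numbers $F_{il}(\tau_{il})$ are the exponents $d_{il}$ of \cite[Th.~2]{AB},
and maximizing their minimum over the splits gives the tradeoff $d^{HK}$ defined
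there. For joint decoding we obtain the tradeoff of \cite[Th.~1]{AB},
\begin{equation}\label{eq:JD}
d^{JD}=\min\bigl\{1-r_1,\ 1-r_2,\ (1-\sigma)^++(\alpha-\sigma)^+\bigr\}.
\end{equation}
All averaging over the fading is done in the following lemma.

\begin{lemma}\label{lem}
Let $X,Y$ be independent exponential random variables of mean one, let
$a,\tau\in\mathbb R$ and $b,\beta\in[-\infty,\infty)$, and put
\[
G=\max\{\rho^aX,\rho^bY\},\qquad \nu=1+\rho^\beta Y,\qquad
Z=Z(\tau)=\rho^\tau\nu/G.
\]
For all sufficiently large $K$, and for all $K\ge2$ if $\beta\le0$,
\[
\PP[Z\ge1]\doteq\EE\bigl[\phi(Z)^K\bigr]\doteq\rho^{-F(\tau)}.
\]
\end{lemma}

\begin{IEEEproof}
For every real $x$,
\begin{equation}\label{eq:one}
\PP[X\le\rho^{-x}]\doteq\EE\bigl[(1+X)^2\phi(\rho^{-x}/X)\bigr]\doteq\rho^{-x^+}.
\end{equation}
This is clear for $x\le0$. For $x>0$, splitting the integral at $\rho^{-x}$ and
at $1$ shows that the expectation is $O(\rho^{-x}\log\rho)$. Since
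$\PP[Z\ge1]\le\EE[\phi(Z)^K]$, it remains to bound the former from below and the
latter from above.

Suppose that $\tau+\beta\ge b$, and put $x=a-\tau-\beta^+$. Then $Z\ge1$
whenever $Y\ge1$ and $X\le\rho^{-x}$. Moreover,
$\phi(Z)\le(1+Y)\,\phi(\rho^{-x}/X)$. Both bounds follow from \eqref{eq:one} and
independence.

Suppose that $\tau+\beta<b$. Then $Z\ge1$ whenever $X\le\rho^{\tau-a}$ and
$Y\le\rho^{\tau-b}$, which gives the lower bound. For the upper bound, use one
factor of a square for each link:
\[
\phi(\rho^\tau/G)^2\le A:=\phi(\rho^{\tau-a}/X)\,\phi(\rho^{\tau-b}/Y).
\]
By \eqref{eq:one} and independence, $\EE[(1+Y)^2A]\dotleq\rho^{-F(\tau)}$. If
$\beta\le0$, then $\phi(Z)^2\le(1+Y)^2A$ and we are done. Otherwise,
$Z\le\rho^\tau/G+\rho^{\tau+\beta-b}$ gives
$\phi(Z)^K\le2^K(A+\rho^{K(\tau+\beta-b)})$ for $K\ge2$, and the last term is
negligible for large $K$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ach}]
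Fix a receiver $i$ and a type $l$. We use the notation of Lemma~\ref{lem} with
$X=|h_{ii}|^2$, $Y=|h_{ji}|^2$, and the parameters of $F_{il}$. Put
$V=\sqrt N+\|\vz_i\|$, which is independent of the fading and has finite moments
of all orders. By \eqref{eq:balls}, the distance from $\vy_i$ to the transmitted
image is $\|g_{ji}\vu_j+\vz_i\|\le\sqrt\nu\,V$. Hence
\begin{equation}\label{eq:near}
\text{the transmitted and the selected image both lie within }\sqrt\nu\,V
\text{ of }\vy_i.
\end{equation}

(a) Draw all codewords independently and uniformly from the balls
\eqref{eq:balls}. There are at most $\rho^{N\tau_{il}}$ competing triples of
type $l$. In each of them, take the wrong layer that is received most strongly.
Its codeword is independent of $\vy_i$ and of the rest of the triple. For large
$\rho$, its contribution to the image is uniform on a ball of radius at least
$\sqrt G/2$. Comparing volumes in $\mathbb C^N$, the image falls within
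$\sqrt\nu\,V$ of $\vy_i$ with probability at most $(4V^2\nu/G)^N$, given $\vh_i$
and $\vz_i$. The union bound and averaging over $\vz_i$ give
\[
\PP[\text{type }l\mid\vh_i]\le C\,\phi\bigl(Z(\tau_{il})\bigr)^N,
\]
where $C$ depends only on $N$. Apply Lemma~\ref{lem} with $K=N$ and sum over
$l$. By Markov's inequality, some choice of codebooks has both $P(E_1)$ and
$P(E_2)$ at most three times their ensemble averages.

(b) Two images that differ according to type $l$ have squared distance at least
$\lambda_{il}G$. By \eqref{eq:near}, an error of type $l$ therefore requires
$\lambda_{il}G\le4\nu V^2$. For $\delta>0$ and large $\rho$, this implies
$4V^2Z(\theta_{il}+\delta)\ge1$. Markov's inequality for $V^{2K}$ gives, for
every $K$,
\[
\PP[\text{type }l\mid\vh_i]\le C_K\,\phi\bigl(Z(\theta_{il}+\delta)\bigr)^K.
\]
Apply Lemma~\ref{lem}, sum over $l$, and let $\delta\downarrow0$, noting that
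$F$ is right-continuous.
\end{IEEEproof}

\subsubsection*{Discussion}
Up to a factor of two, $G/\nu$ is the signal-to-interference-plus-noise ratio
for the type in question. Lemma~\ref{lem} thus also identifies
$F_{il}(\tau_{il})$ as the exact exponent of the outage event
$G/\nu\le\rho^{\tau_{il}}$. Part (a) extends the block length two known for the
scalar two-user multiple-access channel \cite{TVZ}, and part (b) is a distance
criterion in the spirit of \cite{TV}.

The proof uses the decoder only through \eqref{eq:near}. It therefore also
covers maximization of the exact likelihood of a triple, averaged over the $M$
private codewords of $\mathcal T_j$. Indeed, comparing the largest term of the
winning average with the transmitted term gives \eqref{eq:near} with
$V+\sqrt{\ln M}$ in place of $V$, which changes no exponent.

\begin{remark}\label{rem:eq}
The design criteria of \cite[Th.~2]{AB}, read as they are used in the proof
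there, require $\lambda_{il}\dotgeq\rho^{-\theta_{il}+\epsilon}$ with
$\epsilon>0$ and $F_{il}(\theta_{il})=d^{HK}$. Part (b) shows that $\epsilon=0$
is enough for diversity $d^{HK}$. The conclusion in \cite{AB} is written as an
equality, $P(E)\doteq\rho^{-d^{HK}}$, which needs two qualifications.

First, if $d^{HK}>0$ and all four layers have positive rate, no code meets the
criteria with $\epsilon>0$. For the dominant type we have
$\theta_{il}=\tau_{il}$, because $F$ is strictly decreasing where it is
positive. The sums of the codewords in the wrong layers, scaled as in $\mD$,
would then be $\rho^{N\tau_{il}}$ points of a bounded set with squared distances
$\dotgeq\rho^{-\tau_{il}+\epsilon}$. This is impossible by volume; see
\cite{LLVH} for related obstructions.

Second, outage does not force an error for every code. For $\alpha\ge1$, one of
$F_{11}(s_1)$ and $F_{21}(s_2)$ vanishes, so $d^{HK}=0$. Yet codes with $s_i=0$
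and $\vu_i=\mathbf 0$ achieve $d^{JD}$, which is positive at small rates. A
matching lower bound on $P(E)$ has to come from a converse, to which we now turn.
\end{remark}

\section{DMT-Optimality}
Put $\mu=\min\{\sigma,\alpha\}$ and $m=(\sigma+\mu)/2$, and define
\begin{equation}\label{eq:out}
\dout=\min\bigl\{1-r_1,\ 1-r_2,\ (1-m)^++\alpha-\mu\bigr\}.
\end{equation}

\begin{theorem}\label{thm:main}
Every sequence of schemes satisfies $P(E)\dotgeq\rho^{-\dout}$. If
\begin{equation}\label{eq:cond}
r_1+r_2\le\alpha\qquad\text{or}\qquad|r_1-r_2|\le3\alpha-2,
\end{equation}
then fixed-power-split HK codes of any fixed length $N\ge2$ attain
$P(E)\doteq\rho^{-\dout}$, and the optimal DMT equals
$\dout=\max\{d^{HK},d^{JD}\}$.
\end{theorem}

The second condition in \eqref{eq:cond} holds at all rates if $\alpha\ge1$, and
at equal rates if $\alpha\ge2/3$. Theorem~\ref{thm:main} thus contains the
optimality result of \cite{AB}. The next three subsections prove it.

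\subsection{Outer bound on DMT}
Suppose that $P(E)\le\rho^{-d}$ along a sequence $\rho\to\infty$, with
$d>\dout$. Let $B$ be a set of states of $\mathcal R_i$ with
$\PP[B]\dotgeq\rho^{-d'}$ for some $d'<d$. Then $B$ contains a state at which
the error probability of $\mathcal R_i$ is at most $P(E)/\PP[B]\to0$. At that
state, Fano's inequality gives
\begin{equation}\label{eq:fano}
r_i\log\rho\le\tfrac1N I(\vx_i;\vy_i)+o(\log\rho).
\end{equation}

Assume first that $d>1-r_i$, where $r_i$ is the larger rate. Take
$B=\{|g_{ii}|^2\le\rho^{r_i-\delta}\}$ with $\delta\in(0,r_i)$ small. Since
$I(\vx_i;\vy_i)\le I(\vx_i;\vy_i\mid\vx_j)\le N\log(1+\rho^{r_i-\delta})$,
\eqref{eq:fano} yields $r_i\le r_i-\delta$, a contradiction.

Otherwise there is a $\delta\in(0,m)$ with $d>d':=(1-m)^++\alpha-\mu+2\delta$.
The sets
\[
B_1=\bigl\{|g_{11}|^2\le\rho^{m-\delta},\ \
\rho^{\mu-\delta}\le|g_{21}|^2\le2\rho^{\mu-\delta}\bigr\},\qquad
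B_2=\bigl\{|g_{22}|^2\le\rho^{m-\delta}\bigr\}
\]
each have probability $\dotgeq\rho^{-d'}$. Pick a state satisfying
\eqref{eq:fano} from each. Without transmit CSI, the law of $\vx_2$ is the same
at both states.

Let $J(g)=I(\vx_2;g\vx_2+\vz)$ with $\vz\sim\mathcal{CN}(\mathbf 0,\mathbf I_N)$.
This depends only on $|g|$, and it is nondecreasing in $|g|$ by data processing.
With $\mathsf h$ denoting differential entropy,
\[
J(g)-N\log|g|^2=\mathsf h(\vx_2+\vz/g)-\mathsf h(\vz)
\]
is nonincreasing in $|g|$, because adding independent noise cannot lower
entropy. (This comparison is standard; see, e.g., \cite{ZG}.) Since
$|g_{22}|^2\le\rho^{m-\mu}|g_{21}|^2$ and $m\ge\mu$, these two facts give
\[
I(\vx_2;\vy_2)\le I(\vx_2;\vy_2\mid\vx_1)=J(g_{22})
\le J(g_{21})+N(m-\mu)\log\rho .
\]
At $\mathcal R_1$, the chain rule and the power constraint give
\[
I(\vx_1;\vy_1)+J(g_{21})=I(\vx_1,\vx_2;\vy_1)\le N\log(1+6\rho^{m-\delta}).
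\]
Adding the two displays cancels $J(g_{21})$. By \eqref{eq:fano},
$\sigma\le2m-\mu-\delta=\sigma-\delta$, again a contradiction.

\subsection{The case $r_1+r_2\le\alpha$}
Here $m=\mu=\sigma$, so \eqref{eq:out} coincides with \eqref{eq:JD}. By
Theorem~\ref{thm:ach}(a), joint decoding achieves it for every $N\ge2$.

\subsection{The case $r_1+r_2>\alpha$}
Here $\mu=\alpha<m$ and $\dout\le(1-m)^+$. There is nothing to prove if $m\ge1$,
so let $m<1$. Then $2/3\le\alpha<1$ by \eqref{eq:cond}. Choose
\[
p_i=1-\alpha,\qquad s_i=m-\alpha,\qquad
t_i=m-r_j=\tfrac12(\alpha+r_i-r_j).
\]
This is the power split of \cite{ETW}, and at equal rates it is the rate split
of \cite{AB}. We have $s_i+t_i=r_i$ and $s_i>0$, and \eqref{eq:cond} says
precisely that $t_1,t_2\ge1-\alpha$. Since $\beta=0$, \eqref{eq:F} reduces to
$F(\tau)=(a-\tau)^++(b-\tau)^+$. Therefore
\begin{align*}
F_{i1}(\tau_{i1})&\ge p_i-s_i=1-m,\\
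F_{i4}(\tau_{i4})&\ge\alpha-s_i-t_j=\alpha-m+t_i\ge1-m,\\
F_{il}(\tau_{il})&\ge1-(r_i+t_j)=1-m\qquad\text{for }l=2,3,5,6.
\end{align*}
By Theorem~\ref{thm:ach}(a), diversity $1-m\ge\dout$ is achieved for every
$N\ge2$. This completes the proof of Theorem~\ref{thm:main}.
\hfill$\blacksquare$

\begin{remark}
The value \eqref{eq:out} is the DMT of the one-sided IC found in \cite{RV}. It
also equals the outer bound of \cite[Sec.~V-A]{AB}, which is the maximum over
$0\le s\le r_2$ of
\[
\min\bigl\{1-r_1,\ 1-r_2,\ (1-\sigma+s)^++(\alpha-\sigma+s)^+,\ e(s)\bigr\},
\]
where $e(0)=1$ and $e(s)=(1-\alpha-s)^+$ for $s>0$. The last two terms are
monotone in opposite directions, and the maximum is attained at
$s=\min\{m-\mu,r_2\}$. The derivation in \cite{AB} fixes $s$ before the fading
is drawn, although the capacity bound it invokes allows $s$ to depend on the
state. The proof above avoids this step.
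\end{remark}

\section{Very Strong Interference}
Let $\alpha\ge2$, so that $\dout=\min\{1-r_1,1-r_2\}$. The two further results
of \cite{AB} for this regime need no new estimates.

\subsection{Joint decoder}
We have $F_{i5}(\sigma)\ge2-\sigma\ge1-r_i$. Theorem~\ref{thm:ach}(a) hence
gives $P(E_i)\dotleq\rho^{-(1-r_i)}$ for both users at once. Each user obtains
the diversity of an interference-free link.

\subsection{Stripping decoder}
Let $N=1$, and use constellations with squared minimum distance
$\dotgeq\rho^{-r_i}$, such as QAM. Receiver $\mathcal R_i$ first detects $x_j$
by the nearest-neighbor rule, treating its own signal as a disturbance. The
proof of Theorem~\ref{thm:ach}(b) applies with the two links exchanged and
$(a,b,\beta)=(\alpha,-\infty,1)$. It gives the exponent
$(\alpha-1-r_j)^+\ge1-r_j$. After a correct subtraction, $\mathcal R_i$ detects
$x_i$. The same proof with $(a,b,\beta)=(1,-\infty,-\infty)$ gives the exponent
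$1-r_i$. Adding the two error probabilities shows that stripping achieves
$\dout$, which is \cite[Th.~3]{AB}.

\section{Conclusions}
The DMT-optimality of fixed-power-split HK coding under moderate, strong, and
very strong interference follows from one fading estimate, a volume comparison,
and Fano's inequality. Codes of length two attain the optimum throughout the
range \eqref{eq:cond}. We make no optimality claim outside this range, where
superposition of more than two layers can do better than the HK scheme \cite{RV}.

\end{document}
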